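# The exact multicast capacity of random networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swamy, Bhashyam, Sundaresan and Viswanath found the multicast capacity of a complete graph with i.i.d. link capacities up to an error $o(n)$. Under mild conditions we find it exactly. Routing attains it, network coding gains nothing, and the integral Steiner tree packing number is its integer part. In $G(n,p)$ the same formula holds at every density $p=\Omega(\log n/n)$, provided the fraction of terminals is below $\alpha^*=0.8836\ldots$, and this constant is sharp. For any number of terminals the formula holds up to an additive $o(1)$.

## 1. Introduction

A *network* $G$ is a set $V$ of $n$ vertices with a capacity $c(xy)\ge0$ on each unordered pair. A graph is a network with capacities in $\{0,1\}$. Fix a set $S$ of $k\ge2$ *terminals*. The vertices of $R=V\setminus S$ are *relays*, and $r=|R|$. An *$S$-tree* is a tree containing $S$. We use four parameters.

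- The routing capacity $\pi$ is the largest total weight of a fractional packing of $S$-trees.
- The coding capacity $\chi$ is the largest multicast rate achievable with network coding.
- The strength $\eta$ is the minimum of $\operatorname{cr}(\mathcal P)/(|\mathcal P|-1)$ over partitions of $V$ into at least two parts, each meeting $S$. Here $\operatorname{cr}(\mathcal P)$ is the total capacity between different parts.
- If $N$ is a positive integer and $Nc$ is integral, $G_N$ is the multigraph with edge multiplicities $Nc$. We write $\tau(G_N)$ for its largest number of edge-disjoint $S$-trees.

Let $i(U)$ be the total capacity of the links meeting $U$. Let $b(v)$ be the total capacity from $v$ to $R$, and let $D=\max_{v\in S}b(v)$. Define
$$
\rho=\min_{\emptyset\ne U\subsetneq S}\frac{i(U)}{|U|},\qquad
\delta=\min_{v\in S}i(\{v\}),\qquad
\beta=\frac{i(S)-D}{k-1}.
$$
The numbers $\delta$ and $\beta$ are the minima over $|U|=1$ and $|U|=k-1$. Every network satisfies
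$$
\tau(G_N)/N\le\pi\le\chi\le\eta\le\rho\le\min(\delta,\beta). \tag{1}
$$
The inequalities $\pi\le\chi\le\eta$ are due to Li, Li and Lau [9]. For $\eta\le\rho$, partition $V$ into $V\setminus U$ and the singletons of $U$.

Call $(G,S)$ **tight** if $\pi=\chi=\rho$, and $\tau(G_N)=\lfloor N\rho\rfloor$ whenever $G_N$ is defined. We write "whp" for "with probability tending to 1".

### Previous results

Swamy, Bhashyam, Sundaresan and Viswanath [14] considered i.i.d. capacities with finite mean $\mu$, and $k/n\to\alpha$. They proved that almost surely $\pi$ and $\chi$ are both $(1-\alpha/2)\mu n+o(n)$. Their method extends to $G(n,p)$ with $p\gg\sqrt{\log n/n}$. They asked about sparse graphs, and about convergence rates and concentration.

Exact results were known at the extreme values of $k$. The case $k=2$ is the max-flow min-cut theorem. For $k=n$, Gao, Pérez-Giménez and Sato [7] proved that for every $p$, whp
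$$\tau(G(n,p))=\min\{\delta,\lfloor |E|/(n-1)\rfloor\},$$
extending [3, 13]. Near the connectivity threshold, Gu, Li and Shi [8] determined the minimum of $\tau$ over all triples $S$ to within one.

In general networks coding can beat routing [1], by a factor of at most two [9]. General bounds on $\tau$ in terms of edge-connectivity, such as [4], lose a constant factor. For general $k$ in random networks, I know of no estimate sharper than that of [14].

### New results

The first theorem concerns the model of [14].

**Theorem 1.** Let $(C_{xy})_{1\le x<y}$ be i.i.d. and nonnegative, with mean $\mu>0$, variance $\sigma^2$, and a finite moment of some order $s>2$. Give $\{1,\dots,n\}$ these capacities and let $S=\{1,\dots,k_n\}$, where $n-k_n\ge n^{2/s}\log n$. Then almost surely the network is tight for all large $n$.

If also $k_n/n\to\alpha>0$, then almost surely $\pi=\chi=\beta$ for all large $n$, and
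$$\pi-\Big(n-\frac{k_n}2\Big)\mu\ \xrightarrow{\ d\ }\ \mathcal N\Big(0,\ \sigma^2\Big(\frac1\alpha-\frac12\Big)\Big).$$

Put $\phi(x)=1-x+x\log x$. Let $\alpha^*=0.8836\ldots$ be the unique root in $(0,1)$ of $\phi(1-\alpha/2)=1-\alpha$.

**Theorem 2.** Let $G=G(n,p)$ with $np=\Omega(\log n)$, and let $S$ be a prescribed set of $k=k(n)$ vertices.

(a) If $\limsup k/n<\alpha^*$, then whp $(G,S)$ is tight.

(b) For every $k$, we have $\rho-\pi\to0$ in probability, and hence $\chi-\pi\to0$. Also whp $\tau(G)\ge\lfloor\rho\rfloor-1$.

(c) If $k/n\to\alpha\in(\alpha^*,1)$, there is a constant $y$ such that whp $\chi<\rho$ when $p=y\log n/n$.

In the *bounded model*, the capacities are i.i.d. in $[0,1]$ with mean $p$. Their law may depend on $n$, and $S$ is prescribed.

**Theorem 3.** There is an absolute constant $K$ such that the following hold in the bounded model.

(a) If $(n-k)p\ge K\log n$, then $(G,S)$ is tight with probability $1-O(n^{-2})$.

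(b) If $k^2p\ge Kn\log n$, then $\rho=\beta$ with probability $1-O(n^{-2})$.

(c) If $np/\log n\to\infty$, then $\rho-\pi\to0$ in probability, for every $k$.

The last theorem allows adversarial terminals and bounded degrees. Call $S$ *$(\varepsilon,d)$-admissible* if every vertex has at least $\varepsilon d$ neighbours outside $S$.

**Theorem 4.** Fix $\varepsilon\in(0,1)$.

(a) If $d=np=\Omega(\log n)$, then whp every $(\varepsilon,d)$-admissible set in $G(n,p)$ is tight.

(b) There is $\theta_0>0$ such that every $(\varepsilon,d)$-admissible set is tight in any $d$-regular graph whose nontrivial eigenvalues have absolute value at most $\theta_0d$.

**Scope.** Theorem 1 assumes more than the finite mean used in [14], and our packings are constructed centrally. For $k=n$, the theorem of [7] is sharper than the integral statement in Theorem 2(b). We do not decide whether $\pi=\chi$ exactly in the cases covered only by Theorems 2(b) and 3(c).

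**Method.** We contract all relays to one vertex and solve that problem exactly by matroid packing. We then show that a pseudorandom relay network can simulate the contracted vertex without wasting any capacity at a terminal. The last step of the simulation is a lossless version of the "pull" matching of [14]. Partitioning an expander by the local lemma is a standard device (see, for example, [5]). The separate treatment of low-degree vertices follows [7].

## 2. Tools

Write $c(X,Y)=\sum_{x\in X}\sum_{y\in Y}c(xy)$, with $c(xx)=0$. Put $e(X)=c(X,X)/2$ and $b(X)=c(X,R)$. Neighbours are vertices joined by positive capacity. Throughout, $d=np$ and $h=rp$.

We may assume that capacities are rational. Indeed, the inequalities on random capacities used below hold with room to spare. They therefore survive rounding down to close rationals, and $\pi$ and $\rho$ are continuous in $c$.

From now on, $N$ is any positive integer with $Nc$ integral. Call $t$ *packable* if $\tau(G_N)\ge\lfloor Nt\rfloor$ for all such $N$. Letting $N\to\infty$ shows that then $\pi\ge t$. By (1), $(G,S)$ is tight if $\rho$ is packable.

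We use four standard results.

**Tutte–Nash-Williams theorem** [10, 15]. A multigraph has $T$ edge-disjoint spanning trees if and only if every vertex partition satisfies $\operatorname{cr}(\mathcal P)\ge T(|\mathcal P|-1)$. In particular, $2T$-edge-connectivity suffices.

**Edmonds' base packing theorem** [6], for graphic matroids. Let $H_1,\dots,H_T$ be multigraphs with edge sets contained in $E$. Let $\kappa_a(F)$ be the number of components of $(V(H_a),F\cap E(H_a))$. The $H_a$ have pairwise edge-disjoint spanning trees if and only if
$$|E\setminus F|\ge\sum_a(\kappa_a(F)-1)\quad\text{for all }F\subseteq E.$$

**Chernoff bounds.** Let $Z$ be a sum of independent $[0,1]$-valued variables, with mean $\nu$. For $u>0$ and $0<x<1$,
$$\Pr(|Z-\nu|\ge u)\le2\exp\big(-\tfrac u2\log(1+u/\nu)\big)\le2\exp\Big(-\frac{u^2}{2(\nu+u)}\Big),$$
$$\Pr(Z\ge u)\le(\mathrm e\nu/u)^u,\qquad \Pr(Z\le x\nu)\le \mathrm e^{-\phi(x)\nu}.$$
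Note that $\phi(1/2)>1/8$.

**Local lemma** [2]. Suppose each of finitely many events has probability at most $q$ and is mutually independent of all but $m$ of the others. If $\mathrm eq(m+1)\le1$, then with positive probability none occurs.

Call $W\subseteq V$ *$(p,\theta)$-uniform* if
$$\big|c(X,Y)-p|X||Y|\big|\le\theta p|W|\max(|X|,|Y|)\quad\text{for all }X,Y\subseteq W.$$

**Lemma 5.** In the bounded model, fix $\theta\in(0,1)$ and a set $W$ with $p|W|=\Omega(\log n)$. Then $W$ is $(p,\theta)$-uniform with probability $1-O(n^{-2})$.

*Proof.* Put $m=|W|$ and fix $X,Y$ with $\max(|X|,|Y|)=s\ge1$. The variable $c(X,Y)/2$ is a sum of independent $[0,1]$-valued variables, with mean $p(|X||Y|-|X\cap Y|)/2\le ps^2/2$. For large $n$, a violation requires a deviation of at least $\theta pms/4$. By Chernoff and the concavity of the logarithm, this has probability at most
$$2(1+m/s)^{-\theta^2pms/16}.$$
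There are at most $(\mathrm em/s)^{2s}\le(1+m/s)^{6s}$ such pairs. Since $(1+m/s)^s\ge1+m$, the total probability is at most $2m(1+m)^{6-\theta^2pm/16}=O(n^{-2})$. ∎

## 3. Networks with one relay

Let $G/R$ be obtained by identifying all relays to one vertex $z$, the *hub*. The link $vz$ has capacity $b(v)$.

Let $H$ be any multigraph on $S\cup\{z\}$. For a partition $\mathcal P$ of $S$, with $\operatorname{cr}$ computed in $H[S]$, put
$$\Phi_{T,j}(\mathcal P)=\operatorname{cr}(\mathcal P)+\sum_{Y\in\mathcal P}\min(b(Y),j)-j-T(|\mathcal P|-1).$$
This is nonincreasing in $T$. Writing $x_+=\max(x,0)$ and rearranging gives
$$
\Phi_{T,j}(\mathcal P)=\big[i(S)-T(k-1)-j\big]+\sum_{Y\in\mathcal P}\big[T(|Y|-1)-e(Y)-(b(Y)-j)_+\big]. \tag{2}
$$

Packing with one relay was studied by Nitinawarat and Narayan [11]. We prove the statement we need directly.

**Lemma 6.** (a) Let $0\le j\le T$ be integers with $\Phi_{T,j}(\mathcal P)\ge0$ for all $\mathcal P$. Then $H$ has $T$ edge-disjoint $S$-trees, at most $j$ of which contain $z$.

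(b) If $T\le\eta(H)$ is a positive integer, then $H$ has $T$ edge-disjoint $S$-trees.

*Proof.* (a) Apply Edmonds' theorem to $j$ copies of $H$ and $T-j$ copies of $H-z$. Given $F$, let $\mathcal P$ consist of the components of $F$ inside $S$. Suppose $q$ of them are joined to $z$ by an edge of $F$. The required inequality is
$$|E\setminus F|+jq\ge T(|\mathcal P|-1)+j.$$
Its left side is at least $\operatorname{cr}(\mathcal P)+\sum_Y\min(b(Y),j)$, so it holds.

(b) Use induction on $k$, the case of one terminal being trivial. Suppose some $Y\subseteq S$ with $|Y|\ge2$ has $e(Y)\ge T(|Y|-1)$, and take a minimal such $Y$. By minimality, $H[Y]$ satisfies the Tutte–Nash-Williams condition, so it has $T$ edge-disjoint spanning trees. Contracting $Y$ preserves the partition inequalities. Apply induction, and expand $Y$ using one spanning tree for each $S$-tree.

We may thus assume that $e(Y)\le T(|Y|-1)$ for all nonempty $Y\subseteq S$. Put $j_0=i(S)-T(k-1)$. The partition into $Y\cup\{z\}$ and singletons gives
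$$e(Y)+b(Y)-j_0\le T(|Y|-1).$$
Taking $|Y|=1$ shows that $j_0\ge0$. If $j_0\le T$, take $j=j_0$. Every bracket in (2) is then nonnegative, and (a) applies.

If $j_0>T$, take $j=T$. When no part has $b(Y)>T$, every bracket in (2) is again nonnegative. Otherwise merge all parts with $b(Y)>T$ into one part $Y_0$. By its definition, $\Phi_{T,T}$ does not increase. Its new value is the slack in the partition inequality with $z$ placed in $Y_0$, so it is nonnegative. ∎

**Lemma 7.** Suppose the capacities of $G$ are at most 1, a set $Q\subseteq S$ induces a forest, and $b(v)\ge2$ for all $v\in S\setminus Q$. If $1\le t\le\rho$, then $\eta(G/R)\ge t$.

*Proof.* Take a partition $\mathcal P$ of $S\cup\{z\}$ with every part meeting $S$, and let $Y_0$ be the part containing $z$. Merging a part $Y$ with $b(Y)\ge t$ into $Y_0$ does not increase $\operatorname{cr}(\mathcal P)-t(|\mathcal P|-1)$. So assume that $b(Y)<t$ for every part $Y\ne Y_0$.

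If such a part has $s$ vertices outside $Q$, then $2s<t$, and hence $s+1\le t$. Thus $e(Y)\le(s+1)(|Y|-1)\le t(|Y|-1)$. With $U=S\setminus Y_0$,
$$\operatorname{cr}(\mathcal P)=i(U)-\sum_{Y\ne Y_0}e(Y)\ge t|U|-t\sum_{Y\ne Y_0}(|Y|-1)=t(|\mathcal P|-1).\qquad∎$$

**Lemma 8.** Let $p\le1$ and $u=kp\ge100$. Suppose $S$ is $(p,0.01)$-uniform, and every $v\in S$ satisfies $|c(v,S)-u|\le0.01u$ and $|b(v)-h|\le0.01u$. Then $\rho=\beta$. Moreover, $G_N/R$ has $\lfloor N\beta\rfloor$ edge-disjoint $S$-trees, at most $ND$ of which contain the hub.

*Proof.* Write $\beta=a+a'$, where $a=e(S)/(k-1)$ and $a'=(b(S)-D)/(k-1)\ge0$. Then $0.49u\le a\le0.52u$ and $|a'-h|\le0.01u$, so $D\le\beta-0.4u$. We claim that every nonempty $Y\subseteq S$ satisfies
$$e(Y)+(b(Y)-D)_+\le\beta(|Y|-1). \tag{3}$$

This is trivial for $|Y|=1$. For $2\le|Y|\le k/2$, uniformity gives
$$e(Y)\le p|Y|^2/2+0.005u|Y|\le0.3u(|Y|-1).$$
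Also $(b(Y)-D)_+\le D(|Y|-1)$, so (3) holds.

For $|Y|>k/2$, put $U=S\setminus Y$. Then $e(S)-e(Y)=c(U,S)-e(U)\ge0.69u|U|$. Therefore
$$e(Y)\le a(|Y|-1)-0.17u|U|,\qquad (b(Y)-D)_+\le a'(|Y|-1)+0.02u|U|,$$
which proves (3).

By (3), $i(S\setminus Y)=i(S)-e(Y)-b(Y)\ge\beta(k-|Y|)$, so $\rho=\beta$. By (2) and (3), $\Phi_{N\beta,ND}\ge0$ in $G_N/R$. Apply Lemma 6(a) with $T=\lfloor N\beta\rfloor$ and $j=ND$. ∎

## 4. Simulating the hub

**Lemma 9.** Let $0<\gamma<1$ and $a=\gamma^2/256$. Let $X$ and $Y$ each have at most $m$ elements, where $m\ge2$. Each set carries weights $w\in[0,1]$ with total $\ell$, and $\log m\le a\ell$. Join each pair in $X\times Y$ independently with probability $\gamma$.

With probability at least $1-\mathrm e^{-a\ell}$, the edges can be given nonnegative values whose sum at each vertex equals its weight. If the weights are multiples of $1/N$, the values can be chosen to be such multiples too.

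*Proof.* Integrality follows from the integral flow theorem. If no solution exists, max-flow min-cut gives sets $X'\subseteq X$ and $Y'\subseteq Y$ with no edges between them and $w(X')+w(Y')>\ell$. By symmetry, at the cost of a factor two, assume that $w(Y')>\ell/2$.

Fix $X'$ of size $s\ge1$. Let $Z$ be the weight of the vertices of $Y$ with no neighbour in $X'$. It is a sum of independent $[0,1]$-valued variables with mean $(1-\gamma)^s\ell$. Failure requires $Z>\max(\ell/2,\ell-s)$.

If $s\ge4/\gamma$, this has probability at most $(2\mathrm e^{1-\gamma s})^{\ell/2}\le \mathrm e^{-\gamma s\ell/4}$. If $s<4/\gamma$, failure requires $\ell-Z<s\le\gamma\ell/2$. Since $\ell-Z$ has mean at least $\gamma\ell$, this has probability at most $\mathrm e^{-\gamma\ell/8}$.

Both bounds are at most $\mathrm e^{-8as\ell}$. The failure probability is therefore at most $2\sum_{s\ge1}m^s\mathrm e^{-8as\ell}\le \mathrm e^{-a\ell}$. ∎

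**Proposition 10.** For every $\varepsilon\in(0,1)$ there is $\theta=\theta(\varepsilon)>0$ with the following property. Let $G$ have capacities in $[0,1]$ and at most $\Delta$ neighbours per vertex, where $\Delta\ge3$. Suppose that, with $h=p|R|$:

- **(H1)** $R$ is $(p,\theta)$-uniform and $\log\Delta\le\theta h$.
- **(H2)** For some $Q\subseteq S$, we have $b(v)\ge\varepsilon h$ for all $v\in V\setminus Q$, and $c(x,Q)\le\theta h$ for all $x\in R$.

If $G_N/R$ has $T$ edge-disjoint $S$-trees, at most $Nh/\varepsilon$ of which contain the hub, then $\tau(G_N)\ge T$.

*Proof.* Put $M=\lceil20/\varepsilon^2\rceil$ and $g=\varepsilon h/(4M)$. We take $\theta$ sufficiently small in terms of $\varepsilon$. Since $h\ge1/\theta$ and $r,\Delta\ge\varepsilon h$, all of $g,h,r,\Delta$ are then large.

*Step 1: blocks.* Assign each relay independently and uniformly to one of $2M$ blocks $A_1,\dots,A_M,B_1,\dots,B_M$. The probability that a given relay has capacity less than $g$ to some block is at most $2M\mathrm e^{-g/4}$. Each such event depends on at most $\Delta^2\le \mathrm e^{2\theta h}$ others. By the local lemma, we can fix blocks so that every relay has capacity at least $g$ to every block.

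*Step 2: backbone trees.* Fix $A=A_i$ and $B=B_{i'}$. We claim that every cut of the bipartite network between $A$ and $B$ has capacity at least $g/2$.

Suppose a cut $(X,X')$ has smaller capacity, and put $s=\max(|X\cap A|,|X\cap B|)$. Then
$$c(X\cap A,X\cap B)\ge gs-g/2\ge gs/2.$$
As $\theta h\le g/4$, uniformity gives $p|X\cap A||X\cap B|\ge gs/4$. So $X\cap A$ and $X\cap B$ both have size at least $g/(4p)=\varepsilon r/(16M)$. The same holds for $X'$. Uniformity now gives
$$c(X\cap A,X'\cap B)\ge\Big(\frac{\varepsilon^2}{256M^2}-\theta\Big)hr\ge g,$$
a contradiction.

By Tutte–Nash-Williams, each of these $M^2$ bipartite subgraphs of $G_N$ has at least $\lfloor Ng/4\rfloor\ge Ng/5$ edge-disjoint spanning trees. This gives at least $M^2Ng/5\ge Nh/\varepsilon$ edge-disjoint *backbones*. Give each tree containing the hub its own *colour* and its own backbone.

*Step 3: spare edges.* The edges inside $\bigcup A_i$ and inside $\bigcup B_i$ are still unused. Take each pair of blocks on the same side, including a block paired with itself. Orient the edges of $G_N$ between them so that in-degree and out-degree differ by at most one at every vertex. Let each edge belong to its tail.

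Every relay now owns at least $Ng/3$ edges into each block on its side. Every backbone contains an entire block on each side. Hence all relays can simultaneously be attached to any $Ng/3$ or fewer backbones of their choice, using distinct edges. A relay already on a backbone needs no edge for it.

*Step 4: delivering the colours.* For $v\in S$, let $L_v$ be the set of colours whose tree uses an edge $vz$. Then $|L_v|\le Nb(v)$. We will assign the colours in $L_v$ to distinct edges from $v$ to $R$, so that at most $Ng/3$ different colours appear at any relay.

Divide the colours into at most $2h/\varepsilon$ *bundles*, each of size at most $N$. Each relay selects each bundle independently with probability $\gamma=\varepsilon^2/(96M)$. The expected number it selects is at most $g/12$. Call a relay *bad* if it selects more than $g/6$. This has probability at most $2\mathrm e^{-g/48}$.

For $v\in S\setminus Q$, give each relay neighbour $x$ weight $c(vx)$, and each bundle $J$ weight $|J\cap L_v|/N$. Add at most $\Delta$ dummy bundles, with weights in $[0,1]\cap N^{-1}\mathbb Z$, to bring the total bundle weight to $b(v)$. These dummies are private to $v$, and relays select them by further independent trials with probability $\gamma$.

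Call $v$ *bad* if the conclusion of Lemma 9 fails for the graph of selections. That lemma applies with $m=\Delta^2$ and $\ell=b(v)\ge\varepsilon h$. So $v$ is bad with probability at most $\mathrm e^{-\gamma^2\varepsilon h/256}$.

Each bad event depends on at most $2\Delta^2$ others. By the local lemma, we can fix the selections so that no vertex is bad. For $v\notin Q$, multiply the solution from Lemma 9 by $N$ and discard the dummies. This assigns each colour of $L_v$ to its own edge $vx$, where $x$ selected that colour's bundle. At most $Ng/6$ colours appear at any relay in this way.

For $v\in Q$, assign $L_v$ to distinct edges arbitrarily. This adds at most $N\theta h\le Ng/6$ colours at each relay.

Finally, use Step 3 to attach each relay to the backbones of the colours appearing at it. In each tree containing the hub, replace the hub by the extended backbone and each hub edge by its assigned edge. Together with the other trees, this gives $T$ edge-disjoint $S$-trees in $G_N$. ∎

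Lemma 7, Lemma 6(b) and Proposition 10 together give the following.

**Corollary 11.** Under the hypotheses (H1) and (H2) of Proposition 10, suppose that $Q$ induces a forest. Then every $t$ with $1\le t\le\min(\rho,h/\varepsilon)$ is packable.

## 5. Proofs of Theorems 1, 3(a,b) and 4

**Theorem 3(b).** With $u=kp$, the hypothesis says $u^2\ge Kd\log n$, which implies $u\ge K\log n$. Each degree condition of Lemma 8 fails with probability at most $2\exp(-\Omega(u^2/d))$. This is at most $n^{-3}$ for large $K$. Apply Lemmas 5 and 8. ∎

**Theorem 3(a).** Take $\varepsilon=1/5$, $\Delta=n$, $Q=\emptyset$, and $K$ large. With probability $1-O(n^{-2})$, (H1) holds and every vertex satisfies $h/2\le b(v)\le2h$ and $c(v,V)\le1.2d$.

If $r\ge n/4$, then $1\le\rho\le1.2d\le5h$, and Corollary 11 applies. If $r<n/4$, then $k^2p\ge nh\ge Kn\log n$. So the hypotheses of Lemma 8 hold with probability $1-O(n^{-2})$. It gives $\lfloor N\rho\rfloor$ trees, at most $ND\le2Nh$ of which contain the hub. Apply Proposition 10. ∎

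**Theorem 1.** Put $w_n=\lfloor\mu n^{2/s}/(2K)\rfloor$. The moment assumption gives $\sum_n n\Pr(C_{12}>w_n)<\infty$. By Borel–Cantelli, almost surely only finitely many pairs $x<y$ have $C_{xy}>w_y$. Hence, for all large $n$, every capacity on $\{1,\dots,n\}$ is at most $w_n$.

The capacities $\min(C_{xy},w_n)/w_n$ form a bounded model with $w_np\to\mu$. Thus $rp\ge K\log n$ for large $n$. Theorem 3(a) and Borel–Cantelli give tightness, which is preserved on multiplying by the integer $w_n$. If $\alpha>0$, Theorem 3(b) gives $\rho=\beta$ in the same way.

Chernoff's bound for the truncated capacities shows that $(D-r\mu)/n\to0$ in probability. The variable $i(S)$ is a sum of $m=kr+\binom k2$ i.i.d. capacities, and $m-r=(k-1)(n-k/2)$. Therefore
$$\beta-\Big(n-\frac k2\Big)\mu=\frac{i(S)-m\mu}{k-1}-\frac{D-r\mu}{k-1}.$$
Since $m/k^2\to1/\alpha-1/2$, the central limit theorem completes the proof. ∎

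**Theorem 4.** In (a), whp the maximum degree is at most $Ld$ for a constant $L\ge1$, and $V$ is $(p,o(1))$-uniform. In (b), take $L=1$ and $p=d/n$. The expander mixing lemma [2] gives
$$\big|c(X,Y)-p|X||Y|\big|\le\theta_0d\sqrt{|X||Y|},$$
so $V$ is $(p,\theta_0)$-uniform. Also $d\ge1/\theta_0$, because the least eigenvalue is at most $-1$.

For admissible $S$, counting edges into $R$ gives $r\ge\varepsilon n/L$. So $R$ inherits uniformity, with the error parameter multiplied by at most $L/\varepsilon$. Moreover $h\ge\varepsilon d/L$ and $\varepsilon d\le\rho\le Ld\le L^2h/\varepsilon$. For large $n$ in (a), or small $\theta_0$ in (b), Corollary 11 applies with parameter $\varepsilon/L^2$, $\Delta=\lceil Ld\rceil$, $Q=\emptyset$ and $t=\rho$. ∎

## 6. Logarithmic degrees

In this section $G=G(n,p)$ and $d=\Theta(\log n)$. Whp the maximum degree is $O(d)$ and $V$ is $(p,o(1))$-uniform.

Put $f(q)=\Pr(\mathrm{Bin}(n-1,p)\le q)$. For integer $q$, the events that two given vertices have degree at most $q$ have covariance
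$$p(1-p)\Pr(\mathrm{Bin}(n-2,p)=q)^2\le2pf(q)^2.$$
Chebyshev's inequality therefore gives
$$kf(q)\to\infty\quad\Longrightarrow\quad\delta\le q\ \text{ whp}. \tag{4}$$

**Lemma 12.** Fix $W\subseteq V$ with $|W|=\Omega(n)$. Call a vertex *poor* if it has fewer than $p|W|/2$ neighbours in $W$. There are constants $L$ and $\zeta\in(0,1)$ such that the following hold whp, where a terminal is *light* if its degree is at most $\delta+\zeta d$.

(i) There are at most $n^{1-\Omega(1)}$ poor vertices. They induce a forest, and no vertex has more than $L$ poor neighbours.

(ii) If $\delta>0$, there are at most $\sqrt n$ light terminals. No two are within distance two, and none has a poor neighbour.

*Proof.* (i) Let $Z$ be a set of bounded size. A poor vertex of $Z$ has fewer than $p|W|/2$ neighbours in $W\setminus Z$. These latter events are independent of each other and of the edges inside $Z$. For large $n$, each has probability at most $n^{-a}$, where the constant $a\in(0,1/2)$ does not depend on $|Z|$. Markov's inequality bounds the number of poor vertices.

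Take an integer $L>2/a$. The expected number of trees on $L+1$ vertices with at least $L$ poor vertices is $O(nd^Ln^{-aL})=o(1)$. This bounds by $L$ both the number of poor neighbours and the order of any connected set of poor vertices. The expected number of cycles of length at most $L$ with a poor vertex is $O(d^Ln^{-a})=o(1)$.

(ii) If $k\le n^{a/4}$, call every terminal a *candidate*. Otherwise let $q$ be the least integer with $kf(q)\ge n^{a/4}$. By (4), whp $\delta\le q$, so we may assume $q\ge1$. Call a terminal a candidate if its degree is at most $q+\zeta d$. Whp all light terminals are candidates.

The ratio of the binomial point probabilities at $j+1$ and $j$ is at most $2d/(j+1)$. With $m=\lceil\zeta d\rceil+1$ and $\zeta$ small enough,
$$kf(q+\zeta d)\le kf(q-1)\sum_{j\le m}\frac{(2d)^j}{j!}\le n^{a/4}\Big(\frac{2\mathrm ed}{m}\Big)^m\le n^{a/2}.$$
In both cases the expected number of candidates is at most $n^{a/2}$, so whp there are at most $\sqrt n$.

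Ignoring the edges to two specified vertices raises the probability of being a candidate by a factor of at most $(1-p)^{-2}$. Using independence as in (i), the expected number of pairs of candidates within distance two is $O(n^a(p+np^2))=o(1)$. The expected number of edges from a candidate to a poor vertex is $O(n^{a/2}dn^{-a})=o(1)$. ∎

**Lemma 13.** Fix $\gamma>0$ and suppose $k\ge\gamma n$. Whp $\beta=h+kp/2+o(d)$, and uniformly over $U\subseteq S$ with $|U|\ge\gamma n$,
$$i(U)\ge\beta|U|+\tfrac15\gamma d\,|S\setminus U|-o(n). \tag{5}$$

*Proof.* The estimate for $\beta$ follows from uniformity and $D=O(d)$. Put $Y=S\setminus U$. Uniformity also gives $e(Y)\le(kp/2-\gamma d/2+o(d))|Y|$.

By Chernoff and Markov, whp at most $n^{1-\Omega(1)}$ vertices have $b(v)>h+\gamma d/4$. Hence $b(Y)\le(h+\gamma d/4)|Y|+o(n)$. Now use $i(U)=i(S)-e(Y)-b(Y)$ and $i(S)\ge\beta k-o(n)$. ∎

**Proposition 14.** Suppose $r=\Omega(n)$, and fix $\xi\in(0,1)$. Put $t=\delta$ if $k=o(n)$, and $t=\min(\delta,\beta-\xi)$ if $k=\Omega(n)$. Then whp $t$ is packable.

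*Proof.* We may assume $\delta\ge1$, so that $t\ge1$. Apply Lemma 12 with $W=R$. Fix $0<\gamma\le\zeta/4$, with $k\ge\gamma n$ in the case $k=\Omega(n)$. Delete the poor relays, and use primes for the resulting graph $G'$. Only $o(n)$ edges are lost.

Let $U\subseteq S$ have $|U|\le\gamma n$, and let $U_1$ consist of its non-light vertices. Light terminals keep all their edges and are pairwise nonadjacent. Each vertex of $U_1$ keeps at least $\delta+\zeta d-L-1$ edges that meet no light terminal. Since $e(U_1)\le\gamma d|U_1|$ by uniformity,
$$i(U)\ge i'(U)\ge\delta|U|. \tag{6}$$
For $|U|>\gamma n$, (5) gives $i'(U)\ge(\beta-\xi)|U|$. Thus $\rho(G')\ge t$.

Let $Q$ be the set of poor terminals, which induces a forest. The set $R'$ has size $(1-o(1))r$ and is $(p,o(1))$-uniform. Every vertex of $G'$ outside $Q$ has at least $h/2-L$ neighbours in $R'$. Every relay has at most $L$ neighbours in $Q$. Both $t$ and the maximum degree are $O(h)$. So Corollary 11 applies to $G'$ with a small constant $\varepsilon$. ∎

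## 7. Few relays

When $r=o(n)$, the relays may have too few links among themselves to simulate a hub. We use them as centres of stars instead. The colours of the stars are chosen by the two-choice device of cuckoo hashing [12].

**Proposition 15.** Let $r=o(n)$, and fix $\xi\in(0,1)$. Suppose either that $G$ follows the bounded model with $d/\log n\to\infty$, or that $G=G(n,p)$ with $d=\Theta(\log n)$. Then whp $t=\min(\delta,\beta-\xi)$ is packable.

*Proof.* Whp $V$ is $(p,o(1))$-uniform and $D=o(d)$. The latter holds because $\Pr(b(v)\ge xd)\le(\mathrm eh/(xd))^{xd}=n^{-\omega(1)}$ for every fixed $x>0$. Hence $\beta=(1/2+o(1))d$.

*Step 1: removing light terminals.* We find a subnetwork $G'$ with terminal set $S'$, a constant $\zeta>0$, and a number $t'\ge t$. With $\gamma=\zeta/8$, they will satisfy
$$
\begin{aligned}
&\zeta d/4\le t'\le\beta-\xi,\\
&c(v,S')\ge t'+\zeta d/2&&\text{for all }v\in S',\\
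&i'(U)\ge\beta|U|-o(n)&&\text{for all }U\subsetneq S'\text{ with }|U|>\gamma n.
\end{aligned} \tag{7}
$$

If $d/\log n\to\infty$, take $G'=G$, $\zeta=1/2$ and $t'=\beta-\xi$. Then (7) follows from Chernoff and Theorem 3(b).

If $d=\Theta(\log n)$, assume $\delta\ge1$ and apply Lemma 12 with $W=S$. Delete the light terminals and their relay neighbours, losing $O(\sqrt n\,d^2)=o(n)$ edges. Put $t'=\min(\delta+\zeta d/4,\beta-\xi)$. Every remaining terminal has $c(v,S')\ge\delta+\zeta d-D-1$. Together with Lemma 13, this gives (7).

In this second case, each relay neighbour of a light terminal is not poor, so it has a neighbour in $S'$. By Lemma 12(ii), each light terminal therefore has at least $\delta$ paths of length at most two to $S'$. All these paths can be chosen mutually edge-disjoint, and they use only deleted edges. They extend any $\lfloor Nt\rfloor$ edge-disjoint $S'$-trees of $G'_N$ to edge-disjoint $S$-trees of $G_N$.

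In both cases it remains to find $T=\lfloor Nt'\rfloor$ edge-disjoint $S'$-trees in $G'_N$. All estimates below are uniform in $N$.

*Step 2: coloured stars.* Ignore the edges between relays. Split each relay into $N$ copies, distributing its edges so that each terminal has at most one edge to each copy. Each copy draws two independent uniform colours from $\{1,\dots,T\}$.

A terminal $v$ has $m\le ND$ edges to relays. Their colour pairs form a random multigraph on $\{1,\dots,T\}$ with $m$ independent edges. Its expected number of cycles, counting loops and double edges, is at most $\sum_{s\ge1}(2m/T)^s=o(1)$. Fix the draws so that the total number of cycles over all terminals is $o(n)$, and discard one edge from each cycle.

Orient each remaining forest with in-degrees at most one, and colour each edge by its head. The retained relay edges at any terminal now have distinct colours. Edges of one colour at one relay copy form a *star*. There are at most $2Nr$ stars, and stars of the same colour have disjoint leaf sets. Let $\ell(U)$ be the number of retained relay edges meeting $U\subseteq S'$. Then $\ell(U)\ge Nb'(U)-o(n)$.

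*Step 3: completing the stars.* Let $H_a$ be $G'_N[S']$ with the leaves of each star of colour $a$ identified. It suffices to find edge-disjoint spanning trees of $H_1,\dots,H_T$, since adding the stars then gives $T$ edge-disjoint connected subgraphs containing $S'$.

For a partition $\mathcal P$ of $S'$, let $\kappa_a(\mathcal P)$ be the number of classes left after merging parts that meet a common star of colour $a$. By Edmonds' theorem, it suffices to show that
$$\Psi(\mathcal P):=N\operatorname{cr}(\mathcal P)-\sum_a(\kappa_a(\mathcal P)-1)\ge0,$$
where $\operatorname{cr}$ is computed in $G'[S']$.

By uniformity, a part $Y$ with $2\le|Y|\le\gamma n$ contains a vertex $v$ with $c(v,Y)\le(\gamma+o(1))d$. Make $v$ a singleton. No $\kappa_a$ decreases, and $\kappa_a$ increases for each colour absent at $v$. There are at least $T-ND\ge(2\gamma-o(1))Nd$ such colours, so $\Psi$ does not increase.

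Merging two parts larger than $\gamma n$ lowers $N\operatorname{cr}$ by at least $(\gamma^2-o(1))Ndn\ge T$. It lowers $\sum_a\kappa_a$ by at most $T$. Again $\Psi$ does not increase.

So we may assume that $\mathcal P$ consists of $S'\setminus U$ and the singletons of some $U\subsetneq S'$. Let $s(U)$ count the stars with all their leaves in $U$. For colour $a$, the classes other than that of $S'\setminus U$ are the vertices of $U$ missing $a$ and the stars of colour $a$ with all leaves in $U$. Hence
$$\Psi=N\operatorname{cr}(\mathcal P)+\ell(U)-s(U)-T|U|.$$

If $|U|\le\gamma n$, then $\operatorname{cr}(\mathcal P)=c(U,S')-e(U)\ge t'|U|$ by (7) and uniformity. Since $s(U)\le\ell(U)$, we get $\Psi\ge0$.

If $|U|>\gamma n$, then $\operatorname{cr}(\mathcal P)+b'(U)=i'(U)$, and (7) gives
$$\Psi\ge Ni'(U)-o(n)-2Nr-T|U|\ge N(\xi|U|-o(n))>0.\qquad∎$$

## 8. Proofs of Theorems 2 and 3(c)

It suffices to prove each statement along subsequences on which $k/n\to\alpha\in[0,1]$ and $d/\log n\to y\in(0,\infty]$.

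**Theorems 2(b) and 3(c).** If $\alpha=1$, use Proposition 15. If $\alpha<1$ and $y=\infty$, use Theorem 3(a). If $\alpha<1$ and $y<\infty$, use Proposition 14. In each case (1) shows that whp $\rho-\xi$ is packable, for every fixed $\xi\in(0,1)$. ∎

For the remaining parts we compare $\delta$ with $\beta$ when $\alpha>0$ and $y<\infty$. Stirling's formula gives $f(xd)=n^{-y\phi(x)+o(1)}$ for fixed $x\in(0,1)$. Lemma 13 gives $\beta=(1-\alpha/2+o(1))d$. By (4), the union bound and the continuity of $\phi$, whp
$$
\begin{aligned}
\delta&\le\beta-\Omega(d)&&\text{if }y\,\phi(1-\alpha/2)<1,\\
\delta&\ge\beta+\Omega(d)&&\text{if }y\,\phi(1-\alpha/2)>1.
\end{aligned} \tag{8}
$$
Also, $\phi(1-\alpha/2)-(1-\alpha)$ is strictly increasing in $\alpha$ and vanishes at $\alpha^*$.

**Theorem 2(a).** Suppose first that $(1-\alpha)y>1$. Choose $x\in(0,1)$ with $(1-\alpha)y\phi(x)>1$. By Chernoff, whp every vertex has at least $x(r-1)p=\Omega(d)$ relay neighbours. Theorem 4(a) gives tightness.

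Now suppose that $(1-\alpha)y\le1$. If $\alpha=0$, Proposition 14 shows that $\delta$ is packable. If $0<\alpha<\alpha^*$, then $y\phi(1-\alpha/2)<y(1-\alpha)\le1$. So (8) and Proposition 14 again show that $\delta$ is packable. As $\rho\le\delta$, the pair is tight. ∎

**Theorem 2(c).** Since $\alpha>\alpha^*$, we can choose $y$ with
$$(1-\alpha)y<1<y\,\phi(1-\alpha/2).$$
By (8), whp $\delta>\beta\ge\rho$. Choose a set $U$ attaining $\rho$, by a rule depending only on the edges that meet $S$. Put $Y=S\setminus U$.

By (6), $|U|>\gamma n$. Since $i(U)\le\beta|U|$, (5) gives $d|Y|=o(n)$, and so $b(Y)=o(n)$. Also, whp only $o(n)$ relays have no neighbour in $S$. Thus all but $o(n)$ relays have a neighbour in $U$ and none in $Y$. Call these relays *good*.

The graph $G[R]$ is independent of the edges meeting $S$. It has an isolated vertex whp, because $rp\le(1-\Omega(1))\log r$. By symmetry, a uniformly chosen isolated vertex $x$ of $G[R]$ is uniform on $R$. So whp $x$ is good.

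Start with the partition into $Y\cup R$ and the singletons of $U$. Move $x$ into the part of one of its neighbours. All neighbours of $x$ lie in $U$, so one edge stops crossing and no edge starts. Therefore
$$\chi\le\eta\le\frac{i(U)-1}{|U|}<\rho.\qquad∎$$
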